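\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\D}{\mathscr D}
\newcommand{\bR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\EE}{\mathcal E}

\begin{document}

\title{Geodesics of signature changing metrics\\ at arbitrary points of isotropic tangency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a metric change from Riemannian to Lorentzian across a regular hypersurface, and let $q$ be a point at which the isotropic direction is tangent to that hypersurface. On surfaces we find all geodesics that tend to $q$, allowing any resonance and any order of tangency, finite or infinite. The description holds in every dimension, apart from one additional class of geodesics. We classify this class under two explicit non-degeneracy conditions and show that it can enter the Riemannian domain.
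\end{abstract}

\section{Introduction}

This paper belongs to the study of metrics whose signature is allowed to vary (see \cite{AL,GR,KK,PR11,PR18,Rem09,Rem15,RT}). Let $g$ be a smooth ($C^\infty$) field of quadratic forms on a manifold $M$ of dimension $n\ge2$, and let $\Delta$ be its determinant in local coordinates. We suppose throughout that $d\Delta\ne0$ on the \emph{discriminant} $\D=\{\Delta=0\}$ and that $g$ is positive semidefinite there. For $n=2$ the second condition is met after replacing $g$ by $-g$ if necessary. Thus $\D$ is a hypersurface, with a Riemannian domain on one side and a Lorentzian domain on the other. The kernel of $g$ at $q\in\D$ is a line, the \emph{isotropic direction}. We call $q$ a \emph{tangency point} if this line is tangent to $\D$.

Smooth geodesics crossing $\D$ transversally were studied by Kossowski and Kriele \cite{KK}. On surfaces, the geodesics at a generic point of $\D$ are described in \cite{GR,Rem09,Rem15}. The closest work to ours is that of Remizov and Tari \cite{RT} on tangency points. They treat the folded saddle, node and focus ($D_s,D_n,D_f$), where the isotropic curves have the normal form $dy^2=(y-\eps x^2)\,dx^2$ of \cite{Dav}, and the case $Z$, where every point of $\D$ is a tangency point. Pavlova and Remizov then completed the list of generic singularities on surfaces \cite{PR17,PR19}, and results in dimension three were announced in \cite{PR11}. Normal forms at resonant and at some degenerate tangency points are known for the isotropic curves alone \cite{DO,DR}. The description of geodesics in \cite{RT} has the following restrictions:
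\begin{itemize}
\item[(a)] the dimension is two;
\item[(b)] outside the case $Z$, the tangency is of first order, $\eps\ne\frac1{16}$, and saddles and nodes are subject to non-resonance conditions;
\item[(c)] the geodesics are assumed to have a tangent direction at $q$.
\end{itemize}

We remove these restrictions. Proposition~\ref{P} divides the geodesics tending to a tangency point into four kinds: principal, exceptional, transversal and glancing. Theorems~\ref{Ttr} and~\ref{Tmain} describe the first three kinds at every tangency point and in every dimension. Glancing geodesics have $g(\dot\gamma,\dot\gamma)>0$ and occur only for $n\ge3$. So we obtain, with no further hypothesis, all the geodesics on surfaces (Theorem~\ref{Tsurf}) and all those with $g(\dot\gamma,\dot\gamma)\le0$ in any dimension.

On a surface, no geodesic leaves a tangency point in the isotropic direction into the Riemannian domain. For $n\ge3$ this is false on an open set of metrics, because of the glancing geodesics. We classify them in Theorem~\ref{Tgl}. Its two non-degeneracy conditions leave some glancing geodesics undescribed; see Remark~\ref{Rend}.

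In place of normal forms we use Poincar\'e's change of time on an energy level, a monotonicity property of the momentum, and invariant manifolds. The facts on vector fields that we need are stated in Appendix~A. Appendix~B decides which of the principal and exceptional geodesics reach the tangency point in finite time.

\section{Isotropic directions and geodesics}

Let $q$ be a tangency point. Take a function $x$, with $x(q)=0$, whose differential does not vanish on the isotropic direction. Near $q$ the metric is positive definite on $\ker dx$, so the orthogonal complements of these hyperplanes form a smooth line field transverse to them. Take its first integrals $Y=(y,z)\in\bR\times\bR^{n-2}$, vanishing at $q$, as the other coordinates. Then $g=h(dY,dY)-r\,dx^2$, where $h(x,Y)$ is a positive definite matrix. Here $\D=\{r=0\}$, $dr\ne0$, and tangency means $r_x=0$. After a linear change of $Y$ and a rescaling of $x$ we have
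\begin{equation}\label{metric}
g=h(dY,dY)-r\,dx^2,\qquad h(0)=\mathrm{Id},\qquad r=y+O(x^2+|Y|^2).
\end{equation}
The Lorentzian domain is $r>0$. We put $e=(1,0)\in\bR\times\bR^{n-2}$ and
$$
\eps=-\tfrac12r_{xx}(0),\qquad \eps_{1}=\tfrac14\bigl(1+\sqrt{1-16\eps}\,\bigr),\qquad \eps_{2}=\tfrac14\bigl(1-\sqrt{1-16\eps}\,\bigr).
$$
So $\eps_1,\eps_2$ are the roots of $\mu^2-\frac12\mu+\eps$. For $n=2$ these are the numbers used in \cite{RT}. The letter $K$ will denote various positive constants.

\begin{defin}
A \emph{geodesic} is a curve $\gamma(t)$ of class $H^1_{\rm loc}$ that satisfies the Euler--Lagrange equations of $\int g(\dot\gamma,\dot\gamma)\,dt$ in the weak sense and for which $E=g(\dot\gamma,\dot\gamma)$ is constant almost everywhere. A \emph{ray} at $q$ is a geodesic $\gamma\colon(t_0,t_1]\to M\setminus\{q\}$, $t_0\ge-\infty$, with $\gamma(t)\to q$ as $t\to t_0$. Rays are regarded as germs at $t_0$, up to increasing affine changes of $t$.
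\end{defin}

Away from $\D$ these are the usual geodesics. The definition also admits geodesics that cross $\D$, run inside $\D$, or have cusps on $\D$.

Introduce the momenta $\xi=-r\dot x$ and $\eta=(\eta_1,\eta_2)=h\dot Y\in\bR\times\bR^{n-2}$, and the function $m(x,Y,\eta)=h^{-1}(\eta,\eta)-E$. The equations of a geodesic are
\begin{equation}\label{EL}
\dot\xi=-\tfrac12(m_x+r_x\dot x^2),\qquad
\dot\eta=-\tfrac12(m_Y+r_Y\dot x^2),\qquad r\dot x^2=m .
\end{equation}
Hence $\xi$ and $\eta$ are locally absolutely continuous, and $\xi^2=rm$ for all $t$.

\begin{lemma}\label{Lreg}
On an interval where $(r,m)\ne(0,0)$, put $\sigma=\operatorname{sgn}(r+m)$ and $ds=dt/|r|$. Then a geodesic becomes a solution of the smooth system
\begin{equation}\label{ham}
\sigma\frac{d}{ds}(x,Y,\xi,\eta)=\bigl(-\xi,\ rh^{-1}\eta,\ -\tfrac12(rm)_x,\ -\tfrac12(rm)_Y\bigr),\qquad \xi^2=rm .
\end{equation}
Conversely, consider a solution of \eqref{ham} with $(r,m)\ne(0,0)$. Either it stays over one tangency point, or it projects to a geodesic that avoids all tangency points and meets $\D$ only at isolated instants, with a cusp at each.
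\end{lemma}

\begin{proof}
Since $rm\ge0$, the sign $\sigma$ is constant. From $r\dot x^2=m$ we get, almost everywhere, $r\ne0$ and $1/|r|=(1+\dot x^2)/(|r|+|m|)$. This function is locally integrable and positive, so $s(t)$ and its inverse are locally absolutely continuous. By \eqref{EL} the system \eqref{ham} holds almost everywhere, hence everywhere.

For the converse, suppose that $r=0$ at some instant. Then $\xi=0$ and $m\ne0$. If $r_x=0$ there, the solution remains over that point, because the part $\xi=0$ of its cotangent space is invariant. Otherwise $\xi$ has a simple zero, $r=\xi^2/m$ has a double zero, and $x$ and $Y$ vary to orders $s^2$ and $s^3$. Finally $\dot x^2dt=|m|\,ds$ is locally integrable, and \eqref{EL} follows from \eqref{ham}.
\end{proof}

\begin{prop}\label{P}
Every ray at $q$ is of exactly one of the following kinds.
\begin{itemize}
\item \emph{Principal:} $|\eta|\to\infty$ and $\eta/|\eta|\to e$.
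\item \emph{Exceptional:} $E=0$, $\eta\to0$, $\eta\ne0$ and $\eta/|\eta|\to-e$.
\item \emph{Transversal or glancing:} $E>0$, $t_0$ is finite, $\int_{t_0}^{t_1}\dot x^2dt<\infty$, and $\eta\to\eta^0$ with $|\eta^0|^2=E$. The ray is called transversal if $\eta^0_1\ne0$ and glancing if $\eta^0_1=0$.
\end{itemize}
\end{prop}

\begin{proof}
We have $m_Y=O(|\eta|^2)=O(|E|+|r|\dot x^2)$. So, as $t\to t_0$, \eqref{EL} gives
\begin{equation}\label{mono}
\dot\eta=-\tfrac12\dot x^2\,(e+o(1))+O(|E|),\qquad
\frac{d}{dt}(\eta\cdot Y)=E+o(\dot x^2+|E|).
\end{equation}
Put $I_1(t)=\int_t^{t_1}\dot x^2$ and $T(t)=|E|(t_1-t)$.

Suppose first that $I_1+T\to\infty$. The first formula in \eqref{mono} yields $\eta=\frac12I_1e+O(T)+o(I_1+T)$, and so $\eta\cdot Y=o(I_1+T)$. The second yields $|\eta\cdot Y|=T+o(I_1+T)$. Therefore $T=o(I_1)$ and $\eta=\frac12I_1(e+o(1))$. The ray is principal.

Suppose now that $I_1+T$ is bounded. Then $\eta$ has a limit $\eta^0$. Put $I(t)=\int_{t_0}^t\dot x^2$. If $E=0$ and $\eta^0=0$, then $\eta=-\frac12I(e+o(1))$. Here $I>0$, since otherwise $\gamma$ would be constant near $t_0$. So the ray is exceptional.

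In the remaining case $t_0$ is finite: either $E\ne0$ and $T$ is bounded, or $\dot Y\to\eta^0\ne0$ while $Y\to0$. Take $t_0=0$. Then $Y=O(t)$ and $x^2\le tI$, so $r=O(t)$. If $|\eta^0|^2\ne E$, then $\dot x^2=m/r\ge1/(Kt)$, which is not integrable. Hence $E=|\eta^0|^2$, and this number is positive.
\end{proof}

For transversal and glancing rays we normalize $t_0=0$ and $E=1$, and we keep the notation $I(t)=\int_0^t\dot x^2$. The smooth geodesics in the next theorem are known \cite{KK,Rem09}. What we add is that there are no other transversal rays.

\begin{theorem}\label{Ttr}
For each unit vector $\eta^0$ with $\eta^0_1\ne0$ there is exactly one ray with $\eta\to\eta^0$. It is a half of a smooth geodesic that crosses $\D$ transversally at $q$.
\end{theorem}

\begin{proof}
Put $\lambda=\eta^0_1$. Along such a ray $r=\lambda t+o(t)$ and $\xi\to0$. Let $\ell(t)=\int_0^t|\dot x|\le\sqrt{tI}$. Since $r_x=O(\ell+t)$, \eqref{EL} gives $|\xi|\le Kt+K(\ell+t)I$. Hence $\dot\ell=|\xi/r|\le K+\ell/(2t)$ for small $t$. Integrating this inequality for $\ell/\sqrt t$, which tends to zero, we get $\ell=O(t)$. So $\dot x$ is bounded. Then $\xi=-\frac12m_x(0,\eta^0)t+o(t)$, and $\dot x\to U^0=m_x(0,\eta^0)/(2\lambda)$.

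In the variables $(x,Y,U=\dot x,\eta)$, the geodesic field multiplied by $r$ is smooth. Its $U$-component is $\frac12m_x-\frac12r_xU^2-U\,r_Y\cdot h^{-1}\eta$, and its other components are multiples of $r$. Near $(0,U^0,\eta^0)$ its singular points form a manifold of codimension two, and the non-zero eigenvalues at that point are $\lambda$ and $-\lambda$. By Theorem~\ref{A1}, the orbits tending to the point lie on two smooth invariant curves. The curve for $-\lambda$ is the $U$-axis, which projects to $q$. The curve for $\lambda$ is transverse to $r=0$. On it the field divided by $r$ is smooth and non-zero, which gives the required geodesic.
\end{proof}

\section{The main results}

We say that a family of rays is \emph{parametrized} by a space $P$ if there is a set of initial data, homeomorphic to $P$, that contains exactly one point of each of these rays.

\begin{theorem}\label{Tmain}
Let $q$ be any tangency point of the metric \eqref{metric}, $n\ge2$. The principal and exceptional rays at $q$ lie in the closure of the Lorentzian domain, and their tangent lines tend to the isotropic direction. Each of the sides $x>0$ and $x<0$ has one of three types, \emph{repelling}, \emph{attracting} or \emph{neutral}, and the following statements hold.
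\begin{itemize}
\item[\rm(i)] The principal rays are parametrized by $\Lambda\times\bR^{n-1}$. Here $\Lambda$ is a pair of points, a closed segment or a circle, according as the number of repelling sides is $0$, $1$ or $2$. The sign of $E$ is that of the last coordinate.
\item[\rm(ii)] There is one exceptional ray on each attracting side, and there are no others.
\item[\rm(iii)] Suppose $r(x,0)$ vanishes to finite order at $x=0$. Then a side is repelling if its half of the $x$-axis enters the Riemannian domain, and attracting if it enters the Lorentzian domain. If a half of the $x$-axis lies in $\D$, that side is neutral.

For $n=2$ and any order of tangency, write $\D=\{y=\varphi(x)\}$. A side is repelling if $x\varphi_x>0$ on it near $0$, attracting if $x\varphi_x<0$, and neutral otherwise.
\item[\rm(iv)] If $\eps>\frac1{16}$, each principal ray has infinitely many cusps on $\D$. If $\eps\le\frac1{16}$, each principal or exceptional ray is a graph over a half of the $x$-axis, of class $C^2$ up to $q$, with
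$$
y=\tfrac12\mu x^2+o(x^2),\qquad z=o(x^2),\qquad \mu\in\{\eps_1,\eps_2\}.
$$
Exceptional rays have $\mu=\eps_2$. If $\eps<0$, principal rays have $\mu=\eps_1$.
\end{itemize}
\end{theorem}

Part (iii) gives the types explicitly for all smooth metrics on surfaces and for all analytic metrics in any dimension; see Table~\ref{Tab}. In the other cases they are given by the function $f$ of Section~\ref{S0}.

\begin{table}[ht]
\centering
\caption{Principal and exceptional rays when $r(x,0)$ has finite order or is zero.}\label{Tab}
\smallskip
\begin{tabular}{|c|c|c|c|}
\hline
$r(x,0)$ for small $x\ne0$ & includes & principal rays & exceptional rays\\ \hline
negative & $D_n$, $D_f$ & $S^1\times\bR^{n-1}$ & $0$\\
changes sign & folded saddle-node & $[0,1]\times\bR^{n-1}$ & $1$\\
positive & $D_s$ & $\{0,1\}\times\bR^{n-1}$ & $2$\\
identically zero & $Z$ & $\{0,1\}\times\bR^{n-1}$ & $0$\\ \hline
\end{tabular}
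\end{table}

We begin with a reduction common to all cases. Consider a principal ray, or an exceptional ray with $t$ reversed. Near $q$ it has $\eta_1>0$ and $m>0$, so Lemma~\ref{Lreg} applies with $\sigma=1$. Put
$$
p=-\frac{\xi}{\eta_1},\quad \zeta=\frac{\eta_2}{\eta_1},\quad v=\frac{E}{\eta_1^2},\quad
\theta=(1,\zeta),\quad k=h^{-1}(\theta,\theta)-v,\quad G=\tfrac12rk .
$$
On surfaces, $v$ plays the part of $1-u$, where $u$ is the blow-up variable of \cite{RT}. Denote by a prime the derivative in $\tau$, where $d\tau=\eta_1ds$. Then \eqref{ham} becomes $(\ln\eta_1)'=-G_y$ together with
\begin{equation}\label{X}
x'=p,\quad Y'=rh^{-1}\theta,\quad p'=G_x+pG_y,\quad \zeta'=\zeta G_y-G_z,\quad v'=2vG_y
\end{equation}
on the hypersurface $p^2=2G$. Since $G_y(0)=\frac12$, the equation of this hypersurface can be solved for $y$. So \eqref{X} is a smooth vector field $X$ near the origin of the $(x,p,z,\zeta,v)$-space, and $r=p^2/k$. Its linear part is
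\begin{equation}\label{lin}
x'=p,\quad p'=-\eps x+\tfrac12p+l_1(z),\quad z'=0,\quad \zeta'=\tfrac12\zeta+l_2(x,z),\quad v'=v,
\end{equation}
with linear maps $l_1,l_2$. The eigenvalues are $\eps_1$, $\eps_2$, $1$, and also $0$ and $\frac12$, each $n-2$ times.

The subspace $V=\{x=p=z=0\}$ is invariant, lies in the unstable manifold $W^u$, and projects to $q$. By Proposition~\ref{P}, our ray lifts to an orbit of $X$ outside $V$ that tends to $0$. Conversely, let an orbit outside $V$ tend to $0$. We recover $\eta_1$ from $(\ln\eta_1)'=-G_y$, and Lemma~\ref{Lreg} gives a ray with $E=v\eta_1^2$. As $G_y\to\frac12$, we conclude:

\medskip\noindent
\emph{The principal rays correspond bijectively to the orbits outside $V$ that tend to $0$ as $\tau\to-\infty$. The exceptional rays correspond bijectively to the non-constant orbits that tend to $0$ as $\tau\to+\infty$.}
\medskip

Along these rays $r=p^2/k\ge0$ and $dY/dx=p\,h^{-1}\theta/k\to0$. This proves the first assertion of Theorem~\ref{Tmain}. Where $p\ne0$, we also have
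\begin{equation}\label{C2}
\frac{d^2Y}{dx^2}=\frac{p'}{p}\,\frac{h^{-1}\theta}{k}+\Bigl(\frac{h^{-1}\theta}{k}\Bigr)'=\frac{p'}{p}\,(e+o(1))+o(1).
\end{equation}
So, for $\eps\le\frac1{16}$, the expansion in (iv) follows once we know that $p\ne0$ near the end of the orbit and $p'/p\to\mu$.

\begin{lemma}\label{Lexp}
Let the lift of a ray lie in $W^u$ or in the stable manifold $W^s$, and let $A$ be the matrix of the system $x'=p$, $p'=-\eps x+\frac12p$. Then, for some $a^0\ne0$,
\begin{equation}\label{asym}
(x,p)=e^{\tau A}a^0+o(|e^{\tau A}a^0|),
\end{equation}
and statement {\rm(iv)} holds for this ray.
\end{lemma}

\begin{proof}
By \eqref{lin}, $W^u$ and $W^s$ are tangent to $\{z=0\}$. On $W^u$ we can use the coordinates $(x,p,\zeta,v)$ if $\eps>0$ and $(x,\zeta,v)$ if $\eps\le0$. In them $V$ is $\{x=p=0\}$ or $\{x=0\}$, respectively. The manifold $W^s$ is non-trivial only for $\eps<0$, and it is then a curve with coordinate $x$.

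The functions $z$ and $p'$ vanish on $V$, and the orbit converges exponentially. Hence $z=O(e^{-\delta|\tau|})(|x|+|p|)$ for some $\delta>0$, and
$$(x,p)'=\bigl(A+O(e^{-\delta|\tau|})\bigr)(x,p).$$
Theorem~\ref{A3} gives \eqref{asym}.

If $\eps>\frac1{16}$, the vector $(x,p)$ makes infinitely many turns. Each zero of $p$ is a cusp by Lemma~\ref{Lreg}. If $\eps\le\frac1{16}$, the direction of $(x,p)$ tends to an eigendirection of $A$, so $p/x\to\mu\in\{\eps_1,\eps_2\}$. As the orbit tends to $0$, we have $\mu>0$ on $W^u$ and $\mu<0$ on $W^s$. Finally $p'/p\to\frac12-\eps/\mu=\mu$.
\end{proof}

\subsection{The cases $D_s$, $D_n$, $D_f$}

Here we prove Theorem~\ref{Tmain} for $\eps\ne0$, including $\eps=\frac1{16}$ and all resonant values. Call both sides repelling if $\eps>0$ and attracting if $\eps<0$. Since $r(x,0)\sim-\eps x^2$, and $\varphi_x\sim2\eps x$ for $n=2$, this agrees with (iii).

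The singular points of $X$ near $0$ are given by $p=v=0$, $r_x=0$, $\zeta=r_z/r_y$. As $r_{xx}(0)\ne0$, they form a manifold of dimension $n-2$, which is a centre manifold. By Theorem~\ref{A1}, each orbit tending to $0$ lies in $W^u$ or $W^s$. Lemma~\ref{Lexp} now gives (iv). For $\eps<0$ the two halves of $W^s$ are the exceptional rays, and for $\eps>0$ there are none. This is (ii).

To prove (i), let $u=(x,p)$ if $\eps>0$ and $u=x$ if $\eps<0$. In the coordinates $(u,\zeta,v)$ on $W^u$, the linear part of $X$ is block triangular and its eigenvalues have positive real parts. So there is a positive definite form
$$
Q=Q_0(u)+\kappa|\zeta|^2+v^2,\qquad \kappa>0\ \text{small},
$$
with $Q'>0$ in a punctured neighbourhood of $0$. A small level set of $Q$ meets each non-constant orbit in $W^u$ exactly once. Remove from this set its intersection with $V=\{u=0\}$. The map $(u,\zeta,v)\mapsto(u/|u|,\zeta,v)$ identifies the remainder with the product of a circle, or of a pair of points, and the interior of an ellipsoid in $\bR^{n-1}$. As $v$ and $E$ have the same sign, (i) follows. \qed

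\subsection{The case $\eps=0$}\label{S0}

This case includes $Z$ and all tangencies of higher or infinite order. Now $X$ has $n$ positive and $n-1$ zero eigenvalues. Take a centre manifold $W^c$, of high finite smoothness, inside the invariant hyperplane $v=0$. By \eqref{lin}, $(x,z)$ are coordinates on it.

We have $x'=p$, and $z'=p^2N$ with $N=(h^{-1}\theta)_2/k$. So on $W^c$ the field $X$ is $p$ times the non-vanishing field $\pa_x+pN\pa_z$. Let $C$ be the integral curve of the latter through $0$, parametrized by $x$. Every orbit in $W^c$ that tends to $0$ lies on $C$. On $C$ the field is
$$
x'=f(x),\qquad f=p|_C,\qquad f(0)=f_x(0)=0 .
$$
Call a side \emph{repelling} if $xf(x)>0$ on it near $0$, \emph{attracting} if $xf(x)<0$, and \emph{neutral} otherwise. In the last case the zeros of $f$ on that side accumulate at $0$. Let $J$ be the union of $\{0\}$ and the repelling halves of a small interval of the $x$-axis.

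\medskip\noindent\emph{Proof of} (i) \emph{and} (ii).
By Theorem~\ref{A2}, an orbit tending to $0$ as $\tau\to+\infty$ lies in $W^c$. It is therefore an attracting half of $C$, which proves (ii).

Let $\pi$ be the retraction onto $W^c$ from Theorem~\ref{A2}. On the invariant manifold $\Sigma=\pi^{-1}(C)$ put $\chi=x\circ\pi$, so that $\chi'=f(\chi)$ and $W^u=\{\chi=0\}$. The points near $0$ that tend to $0$ as $\tau\to-\infty$ are exactly the points of $\Sigma$ with $\chi\in J$. Write $\zeta=\zeta_C(x)$ on $C$, and put
$$
u=(u_1,u_2,v)=\bigl(p-f(\chi),\ \zeta-\zeta_C(\chi),\ v\bigr).
$$
Since $W^u$ is tangent to $\{z=0,\ p=x/2\}$, the functions $(\chi,u)$ are coordinates on $\Sigma$. In them $C=\{u=0\}$ and $V=\{\chi=u_1=0\}$. Moreover $u'=B(\chi,u)u$, where $B$ is continuous and $B(0)$ is triangular with diagonal $(\frac12,\dots,\frac12,1)$.

For small $\kappa>0$, the function $Q=\chi^2+u_1^2+\kappa|u_2|^2+v^2$ has $Q'>0$ at all points with $\chi\in J$ near $0$, other than $0$ itself. So the part $\chi\in J$ of a small level set of $Q$ meets each of our orbits exactly once. Removing $V$ from it leaves $\Lambda\times\bR^{n-1}$, as before. This time $\Lambda$ is the set of unit vectors of the $(\chi,u_1)$-plane for which $\chi$ is zero or has the sign of a repelling side. This proves (i).

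\medskip\noindent\emph{Proof of} (iv).
Lemma~\ref{Lexp} covers the rays with $\chi=0$. On the others $(\ln|f(\chi)|)'=f_x(\chi)\to0$, so $f(\chi)$ decays more slowly than any exponential. In contrast, $u$ and $u'$ decay exponentially or vanish. Hence $p\sim f(\chi)$ and $p'/p\to0=\eps_2$, and \eqref{C2} applies.

\medskip\noindent\emph{Proof of} (iii).
On $C$ we have $r=f^2/k$ and $G_x=\frac12kr_x+O(f^2)$. So the equation $ff_x=G_x+fG_y$ gives
\begin{equation}\label{rx}
r_x|_C=-f(x)\,(1+o(1)).
\end{equation}
Also $dz/dx=O(f)$ on $C$. Differentiating $r=f^2/k$ along $C$ and using \eqref{rx}, we get $dy/dx=O(f)$ as well. Therefore
$$
r_x(x,0)=-f(x)(1+o(1))+O\Bigl(\Bigl|\int_0^x|f|\Bigr|\Bigr).
$$
If $r(x,0)\equiv0$ on one side, Gronwall's inequality gives $f\equiv0$ there. If $r(x,0)$ has finite order $j$, it gives $f=O(|x|^{j-1})$, and then $xf(x)\sim-j\,r(x,0)$.

Finally let $n=2$. On $C$ we have $y-\varphi(x)=O(f^2)$. So \eqref{rx} gives $\varphi_x=-(r_x/r_y)(x,\varphi(x))=f(x)(1+o(1))$. This completes the proof of Theorem~\ref{Tmain}. \qed

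\subsection{The case of surfaces}

\begin{theorem}\label{Tsurf}
Let $n=2$ and let $q$ be any tangency point. The rays at $q$ are those of Theorem~\ref{Tmain} and the two halves of one smooth geodesic transverse to $\D$.

If $\eps\le0$, there is a smooth function $\Phi(x,w)$ such that the principal rays with $\mu=\eps_1$ are exactly the graphs, over $x>0$ or over $x<0$, of
\begin{equation}\label{graph}
y=x^2\,\Phi\bigl(x,\alpha|x|^{1/\eps_1}\bigr),\qquad \alpha\in\bR .
\end{equation}
Here $\operatorname{sgn}\alpha=\operatorname{sgn}E$, $\Phi(0,0)=\eps_1/2$ and $\Phi_w(0,0)=\eps_1^2/(4\eps_1+1)$.
\end{theorem}

\begin{proof}
For $n=2$ the only unit vectors $\eta^0$ are $\pm e$. So the first assertion follows from Proposition~\ref{P} and Theorem~\ref{Ttr}.

The rays in the second assertion are the orbits in $W^u\setminus V$. In the coordinates $(x,v)$ on $W^u$, the quotient $p/x$ is smooth and equals $\eps_1$ at $0$. Dividing $X$ by it, we get the field $x\pa_x+v(1/\eps_1+\psi)\pa_v$, with $\psi$ smooth and $\psi(0)=0$. Its flow $\phi_\tau$ and all spatial derivatives of $\phi_\tau$ decay exponentially as $\tau\to-\infty$. Hence $\Psi=\int_{-\infty}^0\psi\circ\phi_\tau\,d\tau$ is smooth. With $w=v\exp(-\Psi)$ the field becomes $x\pa_x+\eps_1^{-1}w\pa_w$, whose orbits outside $V$ are $w=\alpha|x|^{1/\eps_1}$.

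The function $y-\varphi(x)$ is a smooth multiple of $r=p^2/k$. So $y=x^2\Phi(x,w)$ on $W^u$, with $\Phi$ smooth. Along the orbits $(dy/dx)^2=r/(h^2k)$. Dividing by $x^2$ and letting $x\to0$ with $w$ fixed, we find
$$
(2\Phi+w\Phi_w/\eps_1)^2=(\Phi-\eps)\bigl(1+w+O(w^2)\bigr)\qquad\text{for }x=0 .
$$
By Theorem~\ref{Tmain}(iv), $\Phi(0,0)=\eps_1/2$. The terms linear in $w$ give $(4\eps_1+2)\Phi_w=\Phi_w+\eps_1^2$ at $0$.
\end{proof}

\begin{remark}
For $\eps=0$ the curves \eqref{graph} are smooth. So the family found in \cite{RT} in the case $Z$ is present at every tangency point of order greater than one. For $\eps<0$, formula \eqref{graph} identifies the remainder $o(x^2)$ in \cite{RT}, and it shows that resonances produce no logarithms. If $\eps<-\frac12$, then $\eps_1>1$ and the curves with $\alpha\ne0$ are not of class $C^3$.
\end{remark}

\subsection{Glancing rays}

Let $n\ge3$ and $\eta^0=(0,\omega)$ with $|\omega|=1$. Put
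$$
b=h_x(0)(\eta^0,\eta^0)=-m_x(0,\eta^0).
$$
Up to a factor, this is the value on $\eta^0$ of the form $II$ of \cite{AL,KK}.

\begin{theorem}\label{Tgl}
Suppose that $b\ne0$ and $\eps\ne-\frac12$. Then the glancing rays with $\eta\to\eta^0$ are tangent at $q$ to the isotropic direction, and they are as follows.
\begin{itemize}
\item[\rm(i)] If $\eps>-\frac12$, there is exactly one. It lies in the Riemannian domain, and along it $x^3\sim 9bt^2/(4\eps+6)$ and $y\sim-x^2/2$.
\item[\rm(ii)] If $\eps<-\frac12$, they lie in the closure of the Lorentzian domain. For $\eps\ge-\frac32$ they form one family parametrized by $\bR$. For $\eps<-\frac32$ they form two such families and one further ray.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1. Orders of magnitude.} Consider such a ray and put $\delta=t+I(t)$. Then $|x|+|Y|=O(\sqrt{t\delta})$, and integration of \eqref{EL} gives
\begin{gather*}
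\eta_1=-\tfrac12I(1+o(1))+O(t),\qquad \eta_2-\omega=O(t+\delta\sqrt{t\delta}),\\
\xi=\tfrac12bt+o(t)+O(\delta\sqrt{t\delta}).
\end{gather*}
It follows that $\dot y=O(\delta)$, $r=O(t\delta)$ and $m=O(\delta^2+\sqrt{t\delta})$. Since $b\ne0$ and $\xi^2=rm$, we obtain $t^2=O(t\delta^3+(t\delta)^{3/2})$, that is, $t=O(\delta^3)$. Hence $L=-\eta_1\sim\delta/2$ is positive, and
\begin{equation}\label{scale}
z=O(L^3),\quad \eta_2-\omega=O(L^3),\quad m=O(L^2),\quad r=O(L^4).
\end{equation}

\emph{Step 2. Blowing up.} Write $r=\sigma a^2$, $m=\sigma c^2$, $\xi=-\sigma ac$, with $(a,c)$ defined up to a common sign. Put $\lambda=r_Y\cdot h^{-1}\eta$. Then \eqref{ham} lifts to
\begin{gather*}
\frac{da}{ds}=\frac\sigma2(\lambda a+r_xc),\qquad \frac{dc}{ds}=\frac\sigma2(m_xa-\lambda c),\\
\frac{dY}{ds}=a^2h^{-1}\eta,\qquad \frac{d\eta}{ds}=-\frac12(m_Ya^2+r_Yc^2).
\end{gather*}
Because $b\ne0$, the equations $r=\sigma a^2$ and $m=\sigma c^2$ determine $x$ and $y$ as smooth functions of $a^2,c^2,z,\eta$. In the manner of McGehee \cite{McG}, put
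$$
a=L^2\alpha/b,\quad c=L\beta,\quad (z,\eta_2-\omega)=L^3w,\quad u=(\alpha,\beta),\quad d\tau=L\,ds .
$$
By \eqref{scale}, $u$ and $w$ are bounded along the ray. We find
\begin{gather*}
bx=L^2(1-\sigma\beta^2)+O(L^3),\qquad y=O(L^4),\qquad r_x=-2\eps x+O(L^3),\\
r_Y=e+O(L^2),\qquad \lambda=-L+O(L^2),\qquad m_x=-b+O(L).
\end{gather*}
The system therefore extends smoothly to $L=0$, in the form
\begin{equation}\label{blow}
\begin{aligned}
L'&=L\bigl(\tfrac12\beta^2+O(L|u|^2)\bigr),\\
u'&=X_0(u)+LA_1u+O(L|u|^3),\\
w'&=H(u)-\tfrac32\beta^2w+O(L|u|^2).
\end{aligned}
\end{equation}
Here $H=O(|u|^2)$. The matrix $A_1(L,w)$ is smooth and has zero trace, because the linear system for $(a,c)$ has zero trace. The planar field $X_0$ is
$$
\alpha'=-\tfrac\sigma2\alpha-\sigma\eps\beta(1-\sigma\beta^2)-\alpha\beta^2,\qquad
\beta'=\psi:=\tfrac\sigma2(\beta-\alpha)-\tfrac12\beta^3 .
$$
Put $\nu=\eps+\frac12\ne0$. In the coordinates $(\beta,\psi)$, the field $X_0$ is the Li\'enard system
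$$
\beta'=\psi,\qquad \psi'=F(\beta)-\tfrac52\beta^2\psi,\qquad F=\tfrac12\beta(1-\sigma\beta^2)(\nu+\sigma\beta^2).
$$
It has finitely many singular points. The function $\EE=\frac12\psi^2-\int_0^\beta F$ has derivative $-\frac52\beta^2\psi^2$ along $X_0$, so it decreases strictly on every non-constant orbit.

\emph{Step 3. As $t\to0$, $u$ tends to a non-zero singular point of $X_0$.} The pair $(\sigma,\pm u)$ is a continuous function of $t$ with values in a cone, namely two copies of $\bR^2/\pm$ glued at $u=0$. The function $\EE$ is continuous on this cone. Suppose that $t_j\to0$ and that $u(t_j)$ tends to $u^*\ne0$, with $\sigma$ fixed. Then the arcs of \eqref{blow} issuing from these points converge, in the variable $u$ and on a short $\tau$-interval, to an arc of $X_0$.

If $\EE$ had no limit as $t\to0$, it would pass upwards infinitely often through some interval that contains no value of $\EE$ at a singular point. The beginnings of these passages would then give, in the limit, a non-constant arc of $X_0$ on which $\EE$ does not drop below its initial value. This is impossible, so $\EE$ has a limit. Consequently $\EE$ is constant on all limiting arcs, and all limit points of $u$ are singular. The limit set is connected, so it is a single point.

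Suppose that $u\to0$. We first note that $u$ cannot vanish on an interval of small $t$. If it did, the equations $\dot r=\dot\xi=0$ would give $r_x\dot x=-\lambda$ and $r_x\dot x^2=-m_x$, hence $\lambda^2+r_xm_x=0$. But this expression equals $L^2(2\nu+o(1))$.

Take a component of the set $\{u\ne0\}$ in a short interval $(0,t_1)$. At its left end $u\to0$, and $\tau\to-\infty$ because $u'=O(|u|)$. Let $A_0$ be the linear part of $X_0$ at $0$. Its eigenvalues are $\pm\sqrt{\nu/2}$.

Let $\nu>0$. In eigencoordinates $u_\pm$ of $A_0$, the form $R=u_+^2-u_-^2$ satisfies $R'\ge|u|^2/K$ on the component. So $R$ increases from zero, and $u$ does not vanish at the right end. Also $\int_{-\infty}|u|^2d\tau$ converges, so $L$ has a positive limit at the left end. This end is therefore a point $t>0$. There is then another component further to the left, and $u$ vanishes at its right end. This is a contradiction.

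Let $\nu<0$. For small $\kappa>0$ put $R_0=\EE+\kappa(\beta^3\psi-\beta\psi^3)$. Near $0$, its derivative along $X_0$ is
$$
-\tfrac52\beta^2\psi^2+\kappa\bigl(\tfrac\nu2\beta^4-\psi^4+(3-\tfrac{3\nu}2)\beta^2\psi^2\bigr)+O(|u|^6)\le-|u|^4/K .
$$
The quadratic part of $R_0$ is positive definite and invariant under $A_0$, so it equals $d\det(u,A_0u)$ for a constant $d$. Put $R=R_0+d\det(u,LA_1u)$. For any matrix $B$ of zero trace, $\det(u,Bu)$ is a first integral of $u'=Bu$. Moreover $(LA_1)'=O(L|u|^2)$ by \eqref{blow}. Hence along \eqref{blow} we have $R'\le-|u|^4/K+O(L|u|^4)<0$. So $R$ is positive and decreasing, and it cannot tend to zero as $\tau\to-\infty$. This is again a contradiction.

\emph{Step 4. Counting the rays.} Up to sign, the non-zero singular points of $X_0$ are
\begin{align*}
S_1&:\ \sigma=1,\ \ \beta^2=1,\ \ \alpha=0, & F_\beta&=-(1+\nu),\\
S_2&:\ \sigma\beta^2=-\nu,\ \ \alpha=(1+\nu)\beta, & F_\beta&=-\nu(1+\nu).
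\end{align*}
At both of them $\beta\ne0$. Since $w$ is bounded, the last equation of \eqref{blow} shows that it converges as $\tau\to-\infty$. So the ray tends to the singular point of \eqref{blow} over $S_1$ or $S_2$. In particular $|\dot x|=|b\beta/(L\alpha)|\to\infty$, which proves the tangency.

Conversely, by Lemma~\ref{Lreg}, each orbit with $L>0$ that tends to one of these points as $\tau\to-\infty$ gives a glancing ray, unless it stays over $q$. Exactly one orbit stays over $q$, namely $\alpha=0$, $\beta=1$, $w=0$. We call it vertical. It tends to $S_1$.

The eigenvalues of \eqref{blow} at $S_i$ are $\frac12\beta^2$ (for $L$), $-\frac32\beta^2$ (for $w$), and those of $X_0$. The last two have sum $-\frac52\beta^2$ and product $-F_\beta$. We apply Theorem~\ref{A1}. If $F_\beta<0$, the unstable manifold is a curve transverse to $L=0$, and it contains one orbit with $L>0$. If $F_\beta>0$, it is a surface transverse to $L=0$, and its orbits with $L>0$ are parametrized by $\bR$. This gives the following cases.
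\begin{itemize}
\item $\nu>0$. The point $S_1$ gives only the vertical orbit. The point $S_2$ gives one ray, with $\sigma=-1$. On it $x\dot x^2\to b/(1+\nu)$ and $r/x^2\to-\nu$, which yields (i).
\item $-1<\nu<0$. The point $S_1$ gives only the vertical orbit, and $S_2$ gives one family.
\item $\nu<-1$. The point $S_1$ gives a family, which the vertical orbit cuts in two. The point $S_2$ gives one ray.
\item $\nu=-1$. Here $S_1=S_2$, $F=-\frac12\beta(1-\beta^2)^2$, and $X_0$ has a saddle-node. By Theorem~\ref{A1}(b), the orbits tending to it as $\tau\to-\infty$ fill a half-plane bounded by the unstable curve. Exactly one of them lies in $L=0$, and it divides the half-plane into two quadrants. The quadrant in $L>0$ gives one family, together with the vertical orbit on its boundary.
\end{itemize}
For $\nu<0$ both points have $\sigma=1$, so $r\ge0$ on these rays.
\end{proof}

For example, the metric $dy^2+dz^2/(1-x)-y\,dx^2$ has $\eps=0$ and $b=1$. Its geodesic
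$$
x=(\tfrac32t^2)^{1/3},\qquad y=-\tfrac12x^2,\qquad z=t-\tfrac35\,tx,\qquad t>0,
$$
leaves the origin along the isotropic direction and lies in the Riemannian domain $y<0$.

\begin{remark}\label{Rend}
Theorems~\ref{Ttr}, \ref{Tmain} and~\ref{Tgl} list all rays at $q$ whenever $\eps\ne-\frac12$ and $b$ is a definite form in $\omega$. In dimension three the latter condition is just $b\ne0$. We do not classify the glancing rays for which $b=0$ or $\eps=-\frac12$.
\end{remark}

\section{Appendix A. Invariant manifolds of vector fields}

Let $X$ be a germ of a smooth vector field with $X(0)=0$. The following results are standard.

\begin{theorem}[\cite{AI,HPS}]\label{A1}
{\rm(a)} The orbits that tend to $0$ exponentially as $\tau\to-\infty$ (as $\tau\to+\infty$) fill a smooth manifold $W^u$ ($W^s$). It is tangent to the sum of the root subspaces whose eigenvalues have positive (negative) real part.

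{\rm(b)} There are invariant centre manifolds $W^c$ of any finite smoothness, tangent to the sum of the remaining root subspaces. The germ $X$ is topologically equivalent to the product of a linear hyperbolic field and $X|_{W^c}$. In particular, if $W^c$ consists of singular points, every orbit tending to $0$ lies in $W^u$ or $W^s$.
\end{theorem}

\begin{theorem}[\cite{HPS}, {\cite[Ch.~5]{SSTC}}]\label{A2}
Suppose that no eigenvalue has negative real part. Given a finite $j$ and a sufficiently smooth centre manifold $W^c$, there are $C^j$ coordinates $(c,u)$ in which $W^c=\{u=0\}$ and $X$ has the form
$$
c'=X^c(c),\qquad u'=B(c,u)\,u .
$$
Here $B$ is continuous, and the eigenvalues of $B(0,0)$ have positive real parts.
\end{theorem}

Thus the retraction $\pi(c,u)=(c,0)$ commutes with the flow, and $\pi^{-1}(0)=W^u$. An orbit that stays near $0$ for $\tau\ge0$ lies in $W^c$. On an orbit that stays near $0$ for $\tau\le0$, the coordinate $u$ decays exponentially.

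\begin{theorem}[{\cite[Ch.~X]{Ha}}]\label{A3}
Let $u$ be a non-zero solution of the linear system $u'=(A+O(e^{-\delta|\tau|}))u$ on a half-line, where $A$ is constant and $\delta>0$. Then $u=e^{\tau A}a^0+o(|e^{\tau A}a^0|)$ as $|\tau|\to\infty$, for some $a^0\ne0$.
\end{theorem}

\section{Appendix B. The natural parameter along rays}

In the case $Z$, the law $t\sim K|x|^3$ was proved in \cite{RT}, where it is also suggested that all geodesics in the cases $D_s$, $D_n$ arrive at $q$ in finite time. This is correct for the principal rays, but not always for the exceptional ones.

\begin{theorem}
In any dimension, every principal ray has $t_0>-\infty$. An exceptional ray has $t_0>-\infty$ if and only if $\eps<-\frac3{16}$. If $\eps<\frac1{16}$, then each of these rays with $t_0>-\infty$ and $\mu\ne0$ satisfies
$$
t-t_0\sim K|x|^{2+1/(2\mu)} .
$$
\end{theorem}

\begin{proof}
We have $|dt|=p^2|d\tau|/(k\eta_1)$ and $(\ln\eta_1)'\to-\frac12$. So the integral converges at $\tau=-\infty$, which is the principal case.

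Let $\eps<\frac1{16}$ and $\mu\ne0$. The orbit then converges exponentially, so $\eta_1\sim Ke^{-\tau/2}$. By \eqref{asym}, $|x|\sim Ke^{\mu\tau}$ and $p\sim\mu x$. Hence $|dt/d\tau|\sim Ke^{(2\mu+1/2)\tau}$, which gives the formula. At $\tau=+\infty$ the integral converges exactly when $\eps_2<-\frac14$, that is, when $\eps<-\frac3{16}$.

On an exceptional ray with $\eps=0$, the function $p$ decays more slowly than any exponential while $\eta_1$ decays exponentially. So the integral diverges.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AL} E.~Aguirre-Dab\'an, J.~Lafuente-L\'opez, Transverse Riemann--Lorentz type-changing metrics with tangent radical. \emph{Differential Geom. Appl.} 24 (2006), 91--100.

\bibitem{AI} V.\,I.~Arnold, Yu.\,S.~Ilyashenko, Ordinary differential equations. In: \emph{Dynamical Systems I}, Encyclopaedia Math. Sci. 1, Springer, 1988.

\bibitem{Dav} A.\,A.~Davydov, Normal form of a differential equation, not solvable for the derivative, in a neighborhood of a singular point. \emph{Funct. Anal. Appl.} 19 (1985), 81--89.

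\bibitem{DO} A.\,A.~Davydov, L.~Ortiz-Bobadilla, Smooth normal forms of folded elementary singular points. \emph{J. Dynam. Control Systems} 1 (1995), 463--482.

\bibitem{DR} A.\,A.~Davydov, E.~Rosales-Gonz\'alez, Smooth normal forms of folded resonance saddles and nodes and complete classification of generic linear second order PDE's on the plane. In: \emph{International Conference on Differential Equations (Lisboa, 1995)}, World Scientific, 1998.

\bibitem{GR} R.~Ghezzi, A.\,O.~Remizov, On a class of vector fields with discontinuities of divide-by-zero type and its applications to geodesics in singular metrics. \emph{J. Dyn. Control Syst.} 18 (2012), 135--158.

\bibitem{Ha} P.~Hartman, \emph{Ordinary Differential Equations}. Wiley, 1964.

\bibitem{HPS} M.\,W.~Hirsch, C.\,C.~Pugh, M.~Shub, \emph{Invariant Manifolds}. Lecture Notes in Math. 583, Springer, 1977.

\bibitem{KK} M.~Kossowski, M.~Kriele, Transverse, type changing, pseudo Riemannian metrics and the extendability of geodesics. \emph{Proc. R. Soc. Lond. A} 444 (1994), 297--306.

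\bibitem{McG} R.~McGehee, Triple collision in the collinear three-body problem. \emph{Invent. Math.} 27 (1974), 191--227.

\bibitem{PR11} N.\,G.~Pavlova, A.\,O.~Remizov, Geodesics on hypersurfaces in Minkowski space: singularities of signature change. \emph{Russian Math. Surveys} 66 (2011), 1201--1203.

\bibitem{PR17} N.\,G.~Pavlova, A.\,O.~Remizov, A complete classification of generic singularities of geodesic flows on 2-surfaces with pseudo-Riemannian metrics. \emph{Russian Math. Surveys} 72 (2017), 577--579.

\bibitem{PR18} N.\,G.~Pavlova, A.\,O.~Remizov, A brief survey on singularities of geodesic flows in smooth signature changing metrics on 2-surfaces. arXiv:1801.09815.

\bibitem{PR19} N.\,G.~Pavlova, A.\,O.~Remizov, Completion of the classification of generic singularities of geodesic flows in two classes of metrics. \emph{Izv. Math.} 83 (2019).

\bibitem{Rem09} A.\,O.~Remizov, Geodesics on 2-surfaces with pseudo-Riemannian metric: singularities of changes of signature. \emph{Sb. Math.} 200 (2009), 385--403.

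\bibitem{Rem15} A.\,O.~Remizov, On the local and global properties of geodesics in pseudo-Riemannian metrics. \emph{Differential Geom. Appl.} 39 (2015), 36--58.

\bibitem{RT} A.\,O.~Remizov, F.~Tari, Singularities of the geodesic flow on surfaces with pseudo-Riemannian metrics. arXiv:1505.06671.

\bibitem{SSTC} L.\,P.~Shilnikov, A.\,L.~Shilnikov, D.\,V.~Turaev, L.\,O.~Chua, \emph{Methods of Qualitative Theory in Nonlinear Dynamics, Part I}. World Scientific, 1998.

\end{thebibliography}

\end{document}
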